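\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\tw}{\widetilde\omega_t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Convergence of a Modified K\"ahler-Ricci Flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Yuan's theorem that Zhang's modified
K\"ahler-Ricci flow converges when the limit class is semi-positive and
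big. Apart from the classical second and higher order estimates, it
consists of one application of the minimum principle and one
integration of the flow equation. The argument extends to nef and big
real classes.
\end{abstract}

\section{Introduction}

Cao \cite{C} showed that Hamilton's Ricci flow \cite{H} can be used to
solve the complex Monge-Amp\`ere equation in a fixed K\"ahler class. In
order to reach the boundary of the K\"ahler cone, Zhang \cite{Z2}
studied a variant in which the class moves toward a prescribed limit.
The setting is the following.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension
$n$. Fix a smooth closed real $(1,1)$-form $\omega_\infty$ and a smooth
volume form $\Omega>0$ with $[\omega_\infty]^n=\int_X\Omega=1$. Put
$\chi=\omega_0-\omega_\infty$ and $\omega_t=\omega_\infty+e^{-t}\chi$.
The flow is the family of K\"ahler metrics $\tw=\omega_t+\ddbar\varphi$
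determined by
\begin{equation}\label{maf}
\ddt\varphi=\log\frac{(\omega_t+\ddbar\varphi)^n}{\Omega};
\qquad \varphi(0,\cdot)=0.
\end{equation}
In terms of the metrics it reads
\begin{equation}\label{krf}
\ddt\tw=-\Ric(\tw)+\Ric(\Omega)-e^{-t}\chi;
\qquad \widetilde\omega_0=\omega_0,
\end{equation}
where $\Ric(\Omega)=-\ddbar\log\Omega$. It is designed to produce a
solution of
\begin{equation}\label{MA}
(\omega_\infty+\ddbar\psi)^n=\Omega.
\end{equation}

For a K\"ahler class $[\omega_\infty]$, equation (\ref{MA}) has a smooth
solution by Yau's theorem \cite{Y}, and the flow converges to it
\cite{Z2}. For a semi-positive and big class, a bounded solution was
constructed in \cite{EGZ1} and \cite{Z1}, following Ko{\l}odziej
\cite{K}. Zhang conjectured that the flow converges to this solution
when the class is semi-ample and big, and Yuan \cite{Yu} proved the
conjecture. The later study of the flow by Wu and Zhang \cite{WZ} takes
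the convergence from \cite{Yu} and \cite{Z2}, and we know of no other
proof. The purpose of this note is to give a simpler one. Two
definitions are needed for the statement.

\begin{definition}
A real $(1,1)$-class is called semi-positive if it contains a smooth
form $\theta\geq0$. Such a class is called big if $\int_X\theta^n>0$.
\end{definition}

\begin{definition}\label{locus}
An effective divisor $E$ is a Kodaira divisor if
$[\omega_\infty]-\epsilon[E]$ is a K\"ahler class for some $\epsilon>0$.
The stable base locus $Z$ of $[\omega_\infty]$ is the intersection of
the supports of all Kodaira divisors.
\end{definition}

\begin{theorem}[Yuan \cite{Yu}]\label{main}
Assume that $[\omega_\infty]\in H^{1,1}(X,\mathbb C)\cap H^2(X,\mathbb Z)$
is semi-positive and big, and let $\psi$ be the unique bounded
$\omega_\infty$-plurisubharmonic solution of (\ref{MA}) with
$\int_X\psi\,\Omega=0$. Then $\tw\to\omega_\infty+\ddbar\psi$ as
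$t\to+\infty$, both as currents on $X$ and in
$C^\infty_{loc}(X\setminus Z)$.
\end{theorem}

Taking the Ricci form of the limit gives the following consequence, also
from \cite{Yu}.

\begin{corollary}
If in addition $\Ric(\Omega)=0$, the limit is a Ricci-flat K\"ahler
metric on $X\setminus Z$.
\end{corollary}

\begin{remark}
Under the assumptions of the theorem, $[\omega_\infty]=c_1(L)$ for a big
line bundle $L$, so $X$ is projective and Kodaira's lemma provides a
Kodaira divisor. Thus $Z$ is a proper analytic subset. It is the set off
which the estimates of \cite{Z2} and \cite{Yu} hold, and we keep their
name for it. In algebraic geometry it is called the augmented base locus
of $L$.

No smaller set is possible. By Nakamaye's theorem \cite{N}, each
$p\in Z$ lies on an irreducible subvariety $V$ of dimension $d>0$ with
$[\omega_\infty]^d\cdot V=0$, so $\int_V\tw^d\to0$. If the convergence
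were smooth near $p$, the limit would be positive definite there by
(\ref{MA}), and these integrals would stay away from $0$.
\end{remark}

\begin{remark}
The proof in \cite{Yu}, which builds on \cite{Z2}, first bounds
$\dot\varphi=\partial\varphi/\partial t$ from above. It then applies a
Ko{\l}odziej-type estimate, uniform in the degenerating classes
$[\omega_t]$, and derives a local lower bound for $\dot\varphi$ and the
second and higher order estimates. Next it obtains a global lower bound
for $\dot\varphi$ by comparison with a second Monge-Amp\`ere flow, whose
own estimates and convergence are needed. That bound controls the error
term in the derivative of a Mabuchi-type energy, from which convergence
follows.

Of these steps we keep only the second and higher order estimates. The
others are replaced by two facts, each of which comes down to the
inequality $e^x\geq1+x$:
\[
\min_X(\varphi+\dot\varphi-\psi)\ \text{ is non-decreasing},\qquad
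\int_X\varphi\,\Omega-\int_0^t([\omega_s]^n-1)\,ds\
\text{ is non-increasing}.
\]
About (\ref{MA}) we assume only the existence and uniqueness of the
bounded solution, without which the theorem cannot be stated. Neither
continuity nor smoothness of $\psi$ is assumed. As in \cite{Yu}, the
limit is identified by uniqueness.
\end{remark}

\begin{remark}
The ingredients have precedents. The evolution equation of
$\varphi+\dot\varphi$ is in \cite{Z2}, where it is combined with the
arithmetic-geometric mean inequality once the $C^0$ estimate is known.
Similar quantities are compared with plurisubharmonic functions at
finite time singularities in \cite{Z3} and \cite[Section 3.1]{WZ}. Our
point is that comparison with $\psi$ itself leaves no error term, so it
holds for all time and needs no earlier estimate. For the flow in a
fixed class on a Calabi-Yau variety (see \cite{EGZ3} \cite{GLZ}), the
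static solution is a standard barrier for $\varphi$. In that setting the
monotonicity of $\int_X\varphi\,\Omega$ is used in
\cite[Section 5]{GLZ}, together with that of the Monge-Amp\`ere energy.
\end{remark}

Section 2 contains the proof of Theorem \ref{main}. In Section 3 we
adapt it to nef and big classes that need not be integral or
semi-positive.

\section{Proof of Theorem \ref{main}}

We write $\widetilde\Delta=\tr_{\tw}\ddbar$ and abbreviate
plurisubharmonic to psh. The letter $C$ denotes positive constants
independent of time. Since
$[\omega_t]=e^{-t}[\omega_0]+(1-e^{-t})[\omega_\infty]$ is K\"ahler for
every $t\geq0$, the solution $\varphi$ exists and is smooth on
$[0,+\infty)\times X$ \cite[Theorem 1.2]{Z2}. We use the following
standard results.

\begin{itemize}
\item[(A)] (\cite{EGZ1} \cite{Z1} \cite{DZ}) In a semi-positive and big
class, (\ref{MA}) has a bounded $\omega_\infty$-psh solution, unique up
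to an additive constant.

\item[(B)] (\cite{BT} \cite{De}) If $u,v$ are bounded psh functions on a
ball, $u\geq v$ near the boundary and $(\ddbar u)^n\leq(\ddbar v)^n$,
then $u\geq v$ on the ball. The Monge-Amp\`ere measure of a bounded psh
function puts no mass on proper analytic subsets. A psh function that is
defined outside such a subset and is bounded above has a unique psh
extension, which is bounded if the function is.

\item[(C)] (The Aubin-Yau inequality, \cite{Y} \cite{Si}) There is a
constant $C_0$, depending only on $\omega_0$, such that every K\"ahler
metric $\omega$ on $X$ satisfies
\[
\tr_\omega\ddbar\log\tr_{\omega_0}\omega\geq
-\frac{\tr_{\omega_0}\Ric(\omega)}{\tr_{\omega_0}\omega}
-C_0\tr_\omega\omega_0.
\]

\item[(D)] (The parabolic Evans-Krylov and Schauder estimates, see
\cite{BG} \cite{Ch}) Let $B'\subset\subset B$ be balls in
$\mathbb C^n$. Suppose that $v,f$ are smooth on $[-1,1]\times B$ and
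\[
\dot v=\log\det(v_{i\bar j})+f,\qquad |v|\leq\Lambda,\qquad
\Lambda^{-1}(\delta_{ij})\leq(v_{i\bar j})\leq\Lambda(\delta_{ij}).
\]
Then $\|v\|_{C^k([0,1]\times B')}$ is bounded in terms of $k$,
$\Lambda$, $B$, $B'$ and bounds for $f$ and its derivatives.
\end{itemize}

We first check that $\psi$ can be used in the minimum principle although
it is only known to be bounded and upper semi-continuous. The lemma and
its proof come from \cite[Section 1.1]{EGZ2}.

\begin{lemma}\label{touch}
Let $q$ be smooth near $p\in X$, and let $q-\psi$ have a local minimum
at $p$. Then $\eta=\omega_\infty+\ddbar q$ satisfies $\eta\geq0$ and
$\eta^n\geq\Omega$ at $p$.
\end{lemma}

\begin{proof}
We may assume $q(p)=\psi(p)$. Take coordinates $z$ centered at $p$ and
write $\omega_\infty=\ddbar g$. The function $g+q$ touches the psh
function $g+\psi$ from above at $p$, so it satisfies the sub-mean value
inequality on small complex discs centered at $p$. Hence $\eta\geq0$ at
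$p$.

Suppose that $\eta^n<\Omega$ at $p$. Choose $\epsilon>0$ and then $r>0$
small. On $\{|z|<r\}$ the function $P=g+q+\epsilon(|z|^2-r^2/2)$ is psh,
$(\ddbar P)^n\leq\Omega$, and $P\geq g+\psi$ near the boundary. By (B),
$P\geq g+\psi$ on the whole ball, which is false at $p$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{lower}
On $[0,+\infty)\times X$ we have $\varphi+\dot\varphi\geq-C$ and
$\varphi\geq-C$.
\end{proposition}

\begin{proof}
Let $w=\varphi+\dot\varphi$. The time derivative of (\ref{maf}) and the
definition of $\tw$ give
\[
\ddot\varphi=\tr_{\tw}(-e^{-t}\chi+\ddbar\dot\varphi),\qquad
n=\tr_{\tw}(\omega_\infty+e^{-t}\chi+\ddbar\varphi).
\]
In the sum $\chi$ cancels, and we obtain
\begin{equation}\label{w}
\dot w=\dot\varphi-n+\tr_{\tw}\eta,\qquad\text{where }
\eta=\omega_\infty+\ddbar w.
\end{equation}

Fix $T,\epsilon>0$. The lower semi-continuous function
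$w-\psi+\epsilon t$ attains its minimum over $[0,T]\times X$ at some
point $(t_0,p)$. At this point Lemma \ref{touch} gives $\eta\geq0$ and
$\eta^n\geq\Omega=e^{-\dot\varphi}\,\tw^n$. By the arithmetic-geometric
mean inequality,
\begin{equation}\label{amgm}
\tr_{\tw}\eta\geq n\Big(\frac{\eta^n}{\tw^n}\Big)^{1/n}
\geq ne^{-\dot\varphi/n}\geq n-\dot\varphi .
\end{equation}
Thus $\dot w(t_0,p)\geq0$ by (\ref{w}). If $t_0$ were positive,
minimality in $t$ would give $\dot w(t_0,p)\leq-\epsilon$. So $t_0=0$.
Since $T$ and $\epsilon$ are arbitrary,
\[
w-\psi\geq\min_X\Big(\log\frac{\omega_0^n}{\Omega}-\psi\Big).
\]
As $\psi$ is bounded, $w\geq-C$. Finally,
$e^t\varphi(t)=\int_0^te^sw(s)\,ds\geq-Ce^t$.
\end{proof}

We now integrate the flow equation. This yields the remaining bounds and
also the reason for convergence. Set
\[
I(t)=\int_X\varphi\,\Omega,\qquad
D(t)=\int_X(e^{\dot\varphi}-1-\dot\varphi)\,\Omega\geq0.
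\]

\begin{proposition}\label{integral}
The integral $\int_0^{+\infty}D(t)\,dt$ is finite, and $I(t)$ has a
finite limit $c$ as $t\to+\infty$. Moreover, $\varphi\leq C$ and
$\dot\varphi\geq-C$ on $[0,+\infty)\times X$.
\end{proposition}

\begin{proof}
By (\ref{maf}), $\int_Xe^{\dot\varphi}\,\Omega=[\omega_t]^n$. Hence
$I'+D=[\omega_t]^n-1$, that is,
\begin{equation}\label{identity}
I(T)+\int_0^TD(t)\,dt=\int_0^T([\omega_t]^n-1)\,dt.
\end{equation}
The right side converges as $T\to+\infty$, because
$[\omega_t]^n-1=O(e^{-t})$. We have $D\geq0$, and $I\geq-C$ by
Proposition \ref{lower}. So the integral of $D$ converges, and then so
does $I(T)$.

Since $\tr_{\omega_0}\ddbar\varphi>-\tr_{\omega_0}\omega_t\geq-C$,
Green's formula for $\omega_0$ gives
$\int_X(\sup_X\varphi-\varphi)\,\omega_0^n\leq C$. As
$\Omega\leq C\omega_0^n$, it follows that $\sup_X\varphi\leq I(t)+C$,
which is bounded. Then
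$\dot\varphi=(\varphi+\dot\varphi)-\varphi$ is bounded below by
Proposition \ref{lower}.
\end{proof}

The local estimates now follow by the classical method of \cite{Y}
\cite{C}, with Tsuji's barrier \cite{Ts}, as in \cite{Z2} \cite{Yu}. We
give the details, since we have not bounded $\dot\varphi$ from above.

\begin{proposition}\label{higher}
For every compact $K\subset X\setminus Z$ and every $k\geq0$, the norm
$\|\varphi\|_{C^k([0,+\infty)\times K)}$ is finite.
\end{proposition}

\begin{proof}
The claim is local, so it suffices to treat $K\subset X\setminus E$ for
a Kodaira divisor $E$. Let $S$ be a defining section of $E$, and let
$\epsilon$ be as in Definition \ref{locus}. For a suitable hermitian
metric $h$, the function $\rho=\frac{\epsilon}{2\pi}\log\|S\|_h^2$ is
non-positive and $\omega_\infty+\ddbar\rho$ agrees on $X\setminus E$
with a K\"ahler form on $X$. So there are $\delta,t_1>0$ with
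\[
\omega_t+\ddbar\rho\geq\delta\omega_0
\quad\text{on }[t_1,+\infty)\times(X\setminus E).
\]
On this set,
\[
\Big(\ddt-\widetilde\Delta\Big)(\varphi-\rho)
=\dot\varphi-n+\tr_{\tw}(\omega_t+\ddbar\rho)
\geq\dot\varphi-n+\delta\tr_{\tw}\omega_0 .
\]
By (\ref{krf}), (C) and
$\tr_{\omega_0}\tw\cdot\tr_{\tw}\omega_0\geq1$, we also have
\[
\Big(\ddt-\widetilde\Delta\Big)\log\tr_{\omega_0}\tw
\leq\frac{\tr_{\omega_0}(\Ric(\Omega)-e^{-t}\chi)}{\tr_{\omega_0}\tw}
+C_0\tr_{\tw}\omega_0\leq C_1\tr_{\tw}\omega_0 .
\]
Put $A=(C_1+1)/\delta$ and $Q=\log\tr_{\omega_0}\tw-A(\varphi-\rho)$.
Then
\begin{equation}\label{Q}
\Big(\ddt-\widetilde\Delta\Big)Q\leq An-A\dot\varphi-\tr_{\tw}\omega_0 .
\end{equation}

Fix $T>t_1$. As $Q\to-\infty$ along $E$, it attains a maximum over
$[t_1,T]\times(X\setminus E)$. If this happens at time $t_1$, the
maximum is bounded independently of $T$. Otherwise the right side of
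(\ref{Q}) is non-negative at the maximum point. Let
$\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\tw$ with respect to
$\omega_0$ there. Since
$\dot\varphi=\sum_i\log\lambda_i+\log(\omega_0^n/\Omega)$, we get
\[
\sum_{i=1}^n\Big(\frac1{\lambda_i}+A\log\lambda_i\Big)\leq C.
\]
The function $1/\lambda+A\log\lambda$ is bounded below on $(0,+\infty)$
and tends to $+\infty$ with $\lambda$, so each $\lambda_i\leq C$. Since
$\varphi-\rho\geq-C$, the maximum of $Q$ is again bounded independently
of $T$.

Thus $Q\leq C$. With the two bounds of Proposition \ref{integral} we
conclude that
\[
\tr_{\omega_0}\tw\leq Ce^{-A\rho},\qquad
\tw^n=e^{\dot\varphi}\,\Omega\geq C^{-1}\Omega\qquad(t\geq t_1).
\]
So $\tw$ is uniformly equivalent to $\omega_0$ on compact subsets of
$X\setminus E$. On a small coordinate ball in $X\setminus E$, write
$\omega_\infty=\ddbar g$ and $\chi=\ddbar g'$. The function
$v=g+e^{-t}g'+\varphi$ is uniformly bounded and solves
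$\dot v=\log\det(v_{i\bar j})+f_0-e^{-t}g'$, where $f_0$ is smooth and
independent of $t$. Applying (D) on the intervals $[t-1,t+1]$ with
$t\geq t_1+1$ proves the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $t_j\to+\infty$. By Proposition \ref{higher} and the Arzel\`a-Ascoli
theorem, after passing to a subsequence, the functions
$\varphi(t_j+s,x)$ converge in
$C^\infty_{loc}([0,1]\times(X\setminus Z))$ to a function $\Phi(s,x)$,
and $|\Phi|\leq C$. By Fatou's lemma and Proposition \ref{integral},
\[
\int_0^1\!\!\int_{X\setminus Z}(e^{\dot\Phi}-1-\dot\Phi)\,\Omega\,ds
\leq\lim_{j\to\infty}\int_{t_j}^{t_j+1}D(t)\,dt=0.
\]
Since $e^x>1+x$ for $x\neq0$, we have $\dot\Phi=0$. Passing to the limit
in (\ref{maf}) gives
\[
\omega_\infty+\ddbar\Phi\geq0,\qquad
(\omega_\infty+\ddbar\Phi)^n=\Omega\qquad\text{on }X\setminus Z.
\]
By (B), $\Phi$ extends to a bounded $\omega_\infty$-psh solution of
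(\ref{MA}) on $X$. Dominated convergence gives
$\int_X\Phi\,\Omega=\lim I(t_j)=c$, so $\Phi=\psi+c$ by (A).

This limit does not depend on the sequence. Hence $\varphi(t)\to\psi+c$
in $C^\infty_{loc}(X\setminus Z)$, and in $L^1(X)$ by dominated
convergence. Applying $\ddbar$ and using $\omega_t\to\omega_\infty$, we
obtain both assertions of the theorem.
\end{proof}

\section{Remarks on the nef and big case}

Integrality was used above only to produce the barrier $\rho$, and
semi-positivity only to keep $[\omega_t]$ K\"ahler and to have (A). Both
assumptions can be relaxed. This section is not needed for Theorem
\ref{main}.

Let $[\omega_\infty]$ be any nef real class with $[\omega_\infty]^n=1$.
Then $[\omega_t]$ is still K\"ahler for all $t$. By \cite{DP} \cite{Bo1}
\cite{Bo2}, the class $[\omega_\infty]$ is big of volume $1$, and the
complement $Z$ of its ample locus is a proper analytic subset. Moreover,
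there is an $\omega_\infty$-psh function $\rho\leq0$, smooth on
$X\setminus Z$ and equal to $-\infty$ on $Z$, such that
$\omega_\infty+\ddbar\rho$ dominates a K\"ahler form. For an integral
class, $Z$ is the set in Definition \ref{locus}.

In place of (A) we use \cite[Theorems A and B]{BEGZ}: there is a unique
$\omega_\infty$-psh function $\psi$ with $\int_X\psi\,\Omega=0$ whose
non-pluripolar Monge-Amp\`ere measure is $\Omega$, and it has minimal
singularities. In particular $\rho-C\leq\psi\leq C$.

\begin{proposition}
With these $\psi$ and $Z$, the conclusion of Theorem \ref{main} holds
for every nef class with $[\omega_\infty]^n=1$.
\end{proposition}

\begin{proof}
For $0<a<1$ and $\epsilon>0$, let $(t_0,p)$ be a minimum point over
$[0,T]\times X$ of
\[
w-(1-a)\psi-a\rho+\big(\epsilon-n\log(1-a)\big)t .
\]
Then $p\notin Z$, so near $p$ the function $\psi$ is bounded and $\rho$
is smooth. Lemma \ref{touch} is local and applies to
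$q=(w(t_0,\cdot)-a\rho)/(1-a)$. The form $\eta$ in (\ref{w}) satisfies
$\eta\geq(1-a)(\omega_\infty+\ddbar q)$, so $\eta\geq0$ and
$\eta^n\geq(1-a)^n\Omega$ at $(t_0,p)$. As in (\ref{amgm}), this gives
$\dot w(t_0,p)\geq n\log(1-a)$, and hence $t_0=0$. Letting
$a,\epsilon\to0$ we get $w\geq\psi-C$ on $X\setminus Z$. Thus
$w\geq\rho-C$, and integration in $t$ gives $\varphi\geq\rho-C$.

Since $\rho$ is integrable, $I\geq-C$. So Proposition \ref{integral}
holds, with $\dot\varphi\geq\rho-C$ as its last assertion. The proof of
Proposition \ref{higher}, with $Z$ in place of $E$, needs only
$\rho-C\leq\varphi\leq C$ and a lower bound for $\dot\varphi$ on compact
subsets of $X\setminus Z$, so it applies as well.

In the final step, the limit satisfies $\rho-C\leq\Phi\leq C$. It
extends to an $\omega_\infty$-psh function on $X$, whose non-pluripolar
Monge-Amp\`ere measure does not charge $Z$ and therefore equals
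$\Omega$. We conclude as before, using the uniqueness from \cite{BEGZ}
and the integrable bound $|\varphi|\leq C-\rho$.
\end{proof}

\end{document}
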